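# Quantum symmetries of halved cubes, folded cubes and Hamming graphs: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gromada's determination of the quantum automorphism groups of halved cubes, folded cubes and Hamming graphs. It uses only elementary computations with projections. The main new step is that quantum automorphisms of the folded cube lift to the cube, by an operator version of path lifting.

## 1. The theorem and what is new

A square matrix over a unital $*$-algebra is *magic* if each row and each column consists of mutually orthogonal projections with sum $1$. In a C\*-algebra, orthogonality follows from the other conditions. A *quantum automorphism* of a finite graph $X$ is a magic matrix $u=(u_{xy})_{x,y\in X}$ commuting with the adjacency matrix $A_X$. The universal one generates the algebra $\mathcal O(\operatorname{Aut}^+X)$ [Ba]. The coproduct is $\Delta(u)=u\odot u$, where
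$$(a\odot b)_{xy}=\sum_z a_{xz}\otimes b_{zy}.$$

**The graphs.** The Hamming graph $H(n,m)$ has vertex set $\{1,\dots,m\}^n$, and the cube $Q_d$ has vertex set $\{\pm1\}^d$. In both, $x\sim y$ means that $x$ and $y$ differ in exactly one coordinate. The halved cube $\frac12Q_d$ consists of the $x\in Q_d$ with $x_1\cdots x_d=1$, adjacent when they differ in exactly two coordinates. The folded cube $FQ_d$ is the quotient of $Q_d$ with vertices $[x]=\{x,-x\}$.

**The quantum groups.** Call a $d\times d$ matrix $v$ *twisted orthogonal* if its entries are self-adjoint, $vv^t=v^tv=1$, and entries in distinct positions anticommute when they share a row or column and commute otherwise.

- $\mathcal O(O_d^{-1})$ is generated by the universal twisted orthogonal matrix, with $\Delta(v)=v\odot v$.
- $\mathcal O(SO_d^{-1})$ is its quotient by the relation $\operatorname{per}v=1$, where $\operatorname{per}v=\sum_{\sigma\in S_d}v_{\sigma(1)1}\cdots v_{\sigma(d)d}$.
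- $\mathcal O(PO_d^{-1})$ is the subalgebra of $\mathcal O(O_d^{-1})$ generated by the products $v_{ij}v_{kl}$.
- $\mathcal O(S_m^+\wr S_n)=\mathcal O(S_m^+)^{\otimes n}\otimes\mathcal O(S_n)$ is generated by magic $m\times m$ matrices $s^1,\dots,s^n$ and a magic $n\times n$ matrix $w$. The further relations say that the $w_{ij}$ are central and that entries of different $s^i$ commute.

In the last algebra, the central projections $e_\sigma=\prod_iw_{i\sigma(i)}$, for $\sigma\in S_n$, sum to $1$. The coproduct is given by $\Delta(w)=w\odot w$ and $\Delta(s^i)=\sum_\sigma(e_\sigma s^i)\odot s^{\sigma(i)}$. Thus the fundamental matrix $v_{ia,jb}=s^i_{ab}w_{ij}$ again satisfies $\Delta(v)=v\odot v$.

**Theorem** (Gromada [Gr]). *Let $d\ge3$, $d\ne4$, $m\ge3$ and $n\ge1$. Then*

- **(a)** $\operatorname{Aut}^+(\frac12Q_d)\cong SO_d^{-1}$;
- **(b)** $\operatorname{Aut}^+(FQ_d)\cong PO_d^{-1}$;
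- **(c)** $\operatorname{Aut}^+H(n,m)\cong S_m^+\wr S_n$.

Our $d$ is the $n+1$ of [Gr]. We also recover the explicit actions described there, in formulas (6) and (8).

### Previous work

Banica, Bichon and Collins [BBC] proved that $\operatorname{Aut}^+Q_d\cong O_d^{-1}$. Schmidt proved (b) for odd $d$ [S1] and (c) for $m=3$ [S2].

Gromada proved the full theorem by analysing Fourier-transformed intertwiners. His proof of (b) uses Tannaka–Krein duality, Brauer's theorem, the monoidal equivalence of $O_d$ and $O_d^{-1}$, and the simplicity of $PGL_d(\mathbb C)$. It also requires a long diagrammatic calculation of generators for a category of antisymmetrized pairings, with a further argument for $d=6,8$. His is the simplest proof of the full theorem that I know of, although I could not search the literature.

### What is new

- Part (b) follows from an explicit lifting construction (Lemma 4) and one identity, (7). These replace all the machinery just listed and treat every admissible $d$ at once.
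- Part (c) follows the classical argument that automorphisms permute the coordinate directions. A short computation with three points on a line shows that this permutation remains classical.
- Part (a) is a streamlined form of the arguments in [BBC, Gr]. We prove it together with the theorem on the cube, so that theorem is not assumed.

Several ingredients are known. Lemma 1 and the insertion trick (2) are standard; see [S2]. Lemma 2 is a finite version of the principle that quantum isometries are affine [Go]. The use of the transpose in Section 3 is the antipode trick of [BG]. Lemma 4 is inspired by the classical theory of graphs covered by cubes [BCN]. All of these ingredients are proved below in the form needed.

The only result on quantum groups that we use is foundational: the Hopf $*$-algebra of a compact quantum group embeds in its universal C\*-algebra [DK]. It allows us to take all matrix entries in unital C\*-algebras. Our maps are given by polynomials in the generators, so they restrict to the Hopf $*$-algebras.

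## 2. Distances and coordinates

Let $X$ be a connected graph with distance $\partial$. If $u$ is a quantum automorphism of $X$, then so is $u^t=u^{-1}$.

**Lemma 1.** *A magic matrix $u$ is a quantum automorphism of $X$ if and only if*
$$u_{xy}u_{x'y'}=0\quad\text{whenever }\partial(x,x')\ne\partial(y,y').\tag{1}$$
*In that case $u$ commutes with every scalar matrix whose $(x,y)$ entry depends only on $\partial(x,y)$.*

*Proof.* For a scalar matrix $K$, the equation $Ku=uK$ is equivalent to
$$(K_{xx'}-K_{yy'})\,u_{xy}u_{x'y'}=0\quad\text{for all }x,x',y,y'.$$
In one direction, multiply $(Ku-uK)_{xy'}$ by $u_{xy}$ on the left and by $u_{x'y'}$ on the right. In the other, sum over $x'$ and $y$. All the assertions follow, since $\partial(x,x')$ is the least $k$ with $(A_X^k)_{xx'}\neq0$. ∎

Write $u_{xS}=\sum_{t\in S}u_{xt}$. If $u$ is a quantum automorphism, $x\sim x'\sim x''$, and $S$ contains all common neighbours of $y$ and $z$, then
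$$u_{xy}\,u_{x'S}\,u_{x''z}=u_{xy}u_{x''z}.\tag{2}$$
To see this, insert $1=\sum_tu_{x't}$ on the right side and apply (1). The cases $x=x''$ and $y=z$ are allowed.

A *coordinate matrix* for $X$ is a real matrix $T$ with distinct rows, indexed by $X$, such that $(TT^t)_{xy}$ depends only on $\partial(x,y)$.

**Lemma 2.** *Let $T$ be a coordinate matrix. A magic matrix $u$ is determined by $uT$. If $u$ is a quantum automorphism, then $uT=Tc$ for some matrix $c$ over the same algebra.*

*Proof.* For each $x$, the map $g\mapsto\sum_yg(y)u_{xy}$ is a unital homomorphism on $\mathbb C^X$. The columns of $T$ separate points, so they generate $\mathbb C^X$. This proves the first claim.

Since $T$ and $TT^t$ have the same range, $T=TT^tR$ for a scalar matrix $R$. Lemma 1 then gives $uT=T(T^tuR)$. ∎

**Coproducts.** For the cube, the halved cube and the Hamming graphs, we will give mutually inverse polynomial formulas between quantum automorphisms $u$ and solutions of the defining relations of the proposed quantum group. This identifies the universal algebras.

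In each case we will have $uT=Tv$, where $v$ is the fundamental matrix. The coproducts then agree automatically. Indeed, if $\Delta(v)=v\odot v$, the magic matrices $\Delta(u)$ and $u\odot u$ satisfy
$$\Delta(u)T=T(v\odot v)=(u\odot u)T,$$
so they are equal by Lemma 2.

## 3. The cube and the halved cube

Throughout Sections 3 and 4, $d\ge3$ and $d\neq4$. Let $X$ be $Q_d$ or $\frac12Q_d$. Then $T_{xi}=x_i$ is a coordinate matrix, because $\langle x,y\rangle$ equals $d-2\partial(x,y)$ or $d-4\partial(x,y)$, respectively.

The monomials $\chi_S(x)=\prod_{i\in S}x_i$ are the characters of the group $Q_d$. Two different ones agree on $\frac12Q_d$ only when their index sets are complementary. Since $d\ne2,4$, the functions $1$ and $x_ix_k$ ($i<k$) are distinct characters of $X$. Hence they are linearly independent, and $T^tT=|X|\cdot1$.

**Proposition 3.** *The equation $uT=Tv$ gives a bijection, polynomial in both directions, between quantum automorphisms of $Q_d$ and twisted orthogonal matrices. It does the same for quantum automorphisms of $\frac12Q_d$ and twisted orthogonal matrices of permanent $1$.*

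*Proof.* For an orthogonal matrix $v$ with self-adjoint entries, put $f_j(x)=\sum_ix_iv_{ij}$. Then
$$f_j(x)f_l(x)=\delta_{jl}+\sum_{i<k}x_ix_k\,(v_{ij}v_{kl}+v_{kj}v_{il}).$$
Comparing coefficients, we see that $f_1(x),\dots,f_d(x)$ are commuting involutions for every $x\in X$ if and only if
$$v_{ij}v_{kj}=-v_{kj}v_{ij},\qquad [v_{ij},v_{kl}]+[v_{kj},v_{il}]=0\qquad(i\ne k,\ j\ne l).\tag{3}$$

*From $u$ to $v$.* Let $u$ be a quantum automorphism of $X$ and put $v=T^tuT/|X|$. Its entries are self-adjoint. Lemma 2 gives $uT=Tv$ and $u^tT=Tv^t$, so $v$ is orthogonal.

For fixed $x$, the elements $f_j(x)=\sum_yy_ju_{xy}$ are commuting involutions. Thus $v$ satisfies (3), and so does $v^t$. For $v^t$, these relations say that distinct entries in a row of $v$ anticommute and that
$$[v_{ij},v_{kl}]-[v_{kj},v_{il}]=0\qquad(i\ne k,\ j\ne l).$$
Adding this to the second relation in (3) gives $[v_{ij},v_{kl}]=0$. So $v$ is twisted orthogonal.

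*From $v$ to the cube.* A twisted orthogonal matrix satisfies (3), so we may form the joint spectral projections
$$U_{xy}=\prod_{j=1}^d\frac{1+y_jf_j(x)}2\qquad(x,y\in Q_d).\tag{4}$$
Each row of $U$ sums to $1$, and $UT=Tv$. Orthogonality of $v$ gives $\sum_jf_j(x)f_j(x')=\langle x,x'\rangle$. Multiplying by $U_{xy}$ on the left and $U_{x'y'}$ on the right, we get
$$\langle y,y'\rangle\,U_{xy}U_{x'y'}=\langle x,x'\rangle\,U_{xy}U_{x'y'}.\tag{5}$$
Thus $U$ satisfies (1). In particular, the entries of each column are orthogonal, so each column sum is at most $1$. The $2^d$ column sums add up to $2^d$, so each equals $1$. Hence $U$ is a quantum automorphism of $Q_d$.

The equation $uT=Tv$ determines each of $u,v$ from the other, so the assertion about the cube follows.

*The action on characters.* We claim that
$$(U\chi_R)(x)=\prod_{j\in R}f_j(x)=\sum_{|S|=|R|}\chi_S(x)\operatorname{per}(v_{S,R}),\tag{6}$$
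where $v_{S,R}$ is the submatrix with rows $S$ and columns $R$. Indeed, $U$ commutes with the adjacency matrix, whose eigenvalue on $\chi_S$ is $d-2|S|$. So only characters with $|S|=|R|$ occur in $U\chi_R$. When the product is multiplied out, these characters come exactly from the terms with distinct row indices. This proves (6).

*The halved cube.* Taking $R=\{1,\dots,d\}$ gives
$$f_1(x)\cdots f_d(x)=x_1\cdots x_d\operatorname{per}v.$$
Suppose $v$ comes from a quantum automorphism $u$ of $\frac12Q_d$. For $x\in\frac12Q_d$, the left side is $\sum_yy_1\cdots y_d\,u_{xy}=1$, so $\operatorname{per}v=1$.

Conversely, suppose $\operatorname{per}v=1$. Multiplying the identity by $U_{xy}$ shows that $U_{xy}=0$ unless $y_1\cdots y_d=x_1\cdots x_d$. So the block $u$ of $U$ indexed by $\frac12Q_d$ is magic. It satisfies (1) and $uT=Tv$, as required. ∎

This proves **(a)**, and also $\operatorname{Aut}^+Q_d\cong O_d^{-1}$.

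The matrix of $k\times k$ permanents in (6) is the twisted exterior power $v^{\breve\wedge k}$ of [Gr]. Restricting functions to $\frac12Q_d$, where $\chi_S=\chi_{S^c}$, gives the action in (a). The action in (b) will be the part of (6) with $|R|$ even.

## 4. The folded cube

Write $Q=Q_d$ and $F=FQ_d$. Since $d\ne2,4$, no walk of length $2$ or $4$ in $Q$ joins antipodal vertices. This has two consequences.

- **(N1)** The neighbours of $y$ map bijectively onto the neighbours of $[y]$.
- **(N2)** If $y$ and $z$ have a common neighbour, their common neighbours map bijectively onto those of $[y]$ and $[z]$.

For (N2), write a common neighbour of $[y]$ and $[z]$ as $[t]$ with $t\sim y$. Then $t\sim z$ or $t\sim-z$. The latter would give a walk of length $4$ from $z$ to $-z$.

Let $U$ be the universal quantum automorphism of $Q$. By Lemma 1 it commutes with the antipodal map, so $U_{-x,-y}=U_{xy}$. Therefore
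$$\bar U_{[x][y]}=U_{xy}+U_{x,-y}$$
is a well-defined magic matrix. It is the restriction of $U$ to the even functions, on which $A_Q$ acts as $A_F$ by (N1). So $\bar U$ commutes with $A_F$ and satisfies $\Delta(\bar U)=\bar U\odot\bar U$. We obtain a coproduct-preserving $*$-homomorphism
$$\varphi:\mathcal O(\operatorname{Aut}^+F)\longrightarrow\mathcal O(\operatorname{Aut}^+Q)=\mathcal O(O_d^{-1}),\qquad u\longmapsto\bar U.$$
We show that $\varphi$ has image $\mathcal O(PO_d^{-1})$ and is injective.

### The image

By (4), each $\bar U_{[x][y]}$ is an even polynomial in the entries of $v$. So the image lies in $\mathcal O(PO_d^{-1})$.

Conversely, let $\partial(x,x')=\partial(y,y')=r\le2$. Then $\partial(y,-y')=d-r\ne r$, so (1) gives
$$\bar U_{[x][y]}\bar U_{[x'][y']}=U_{xy}U_{x'y'}+U_{x,-y}U_{x',-y'}.$$
Hence the image contains
$$\frac12\sum_{\partial(y,y')=r}y_jy'_l\,\bar U_{[x][y]}\bar U_{[x'][y']}=f_j(x)f_l(x').\tag{7}$$
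Let $o=(1,\dots,1)$, and let $o^i$ be $o$ with its $i$-th sign changed. Then
$$4v_{ij}v_{kl}=\big(f_j(o)-f_j(o^i)\big)\big(f_l(o)-f_l(o^k)\big)$$
is a linear combination of elements (7). So the image is $\mathcal O(PO_d^{-1})$.

### Injectivity

To lift an ordinary automorphism $g$ of $F$, one chooses one of the two points above $g[x]$ and transports that choice along edges. We do the same with Hilbert spaces.

**Lemma 4 (lifting).** *Let $u$ be a quantum automorphism of $F$ whose entries act on a Hilbert space $\mathcal H$. There are a quantum automorphism $\tilde u$ of $Q$ on a Hilbert space $\mathcal K$ and an injective operator $J:\mathcal H\to\mathcal K$ such that*
$$(\tilde u_{xy}+\tilde u_{x,-y})J=Ju_{[x][y]}\qquad(x,y\in Q).$$

*Proof.* Abbreviate $u_{[x][y]}$ to $u_{xy}$. By (N1), if $y,z\in Q$ have a common neighbour, then $u_{xy}u_{xz}=\delta_{yz}u_{xy}$.

*Transport.* For $x\in Q$, put
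$$\mathcal H_x=\bigoplus_{y\in Q}u_{xy}\mathcal H.$$
For $x\sim x'$, let $W_{xx'}:\mathcal H_{x'}\to\mathcal H_x$ have $(y,z)$ entry $u_{xy}u_{x'z}$ if $y\sim z$, and $0$ otherwise. Clearly $W_{xx'}^*=W_{x'x}$. For $x\sim x'\sim x''$, (N2) and (2) give
$$(W_{xx'}W_{x'x''})_{yz}=\sum_{t:\ y\sim t\sim z}u_{xy}u_{x't}u_{x''z}=\begin{cases}u_{xy}u_{x''z}&\text{if $y,z$ have a common neighbour,}\\0&\text{otherwise.}\end{cases}$$
So $W_{xx'}W_{x'x''}$ does not depend on $x'$, and it is the identity when $x''=x$. In particular, each $W_{xx'}$ is unitary.

Describe a walk from a given vertex of $Q$ by the list of coordinates it flips. We have shown that the product of the $W$'s along the walk is unchanged by swapping two consecutive flips or deleting two equal consecutive flips. These moves reduce the list to the increasing list of coordinates in which the endpoints differ. The product therefore depends only on the endpoints, and the $W$'s consistently identify all the $\mathcal H_x$ with a single Hilbert space $\mathcal K$.

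*The lift.* Let $\tilde u_{xy}$ be the projection of $\mathcal K=\mathcal H_x$ onto its $y$-th summand. Each row of $\tilde u$ sums to $1$.

For $x'\sim x$, view $\tilde u_{x't}$ as an operator on $\mathcal H_x$ by conjugating with $W_{xx'}$. Its $(y,z)$ entry is $u_{xy}u_{x't}u_{xz}$ if $y\sim t\sim z$, and $0$ otherwise. In the first case, (N1) and identity (2) for $u^t$ give
$$\sum_{x'\sim x}u_{xy}u_{x't}u_{xz}=u_{xy}u_{xz}=\delta_{yz}u_{xy}.$$
Consequently
$$\sum_{x'\sim x}\tilde u_{x't}=\sum_{y\sim t}\tilde u_{xy},$$
that is, $A_Q\tilde u=\tilde uA_Q$.

Summing over $x$ shows that the column sums $c_t=\sum_x\tilde u_{xt}$ satisfy $A_Qc=dc$. The $d$-eigenspace of $A_Q$ consists of the constants, so the $c_t$ are all equal. Their total is $2^d$, so each is $1$. Thus $\tilde u$ is a quantum automorphism.

*The map $J$.* Define injective operators $J_x:\mathcal H\to\mathcal H_x$ by $J_x\xi=(u_{xy}\xi)_{y\in Q}$. For $x\sim x'$, (N1) and (1) give
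$$(W_{xx'}J_{x'}\xi)_y=\sum_{z\sim y}u_{xy}u_{x'z}\xi=u_{xy}\xi.$$
So all the $J_x$ define the same operator $J:\mathcal H\to\mathcal K$. In $\mathcal H_x$, both $(\tilde u_{xy}+\tilde u_{x,-y})J\xi$ and $Ju_{xy}\xi$ have entry $u_{xy}\xi$ at the positions $\pm y$ and vanish elsewhere. ∎

Now represent $\mathcal O(\operatorname{Aut}^+F)$ faithfully on $\mathcal H$. The lift defines a representation $\rho$ of $\mathcal O(\operatorname{Aut}^+Q)$ with $\rho(\varphi(a))J=Ja$ for every generator $a$, and hence for every $a$. If $\varphi(a)=0$, then $Ja=0$, so $a=0$. This proves **(b)**. ∎

## 5. Hamming graphs

Let $X=H(n,m)$ with $m\ge3$. The matrix $T_{x,ia}=\delta_{x_i,a}$ is a coordinate matrix, since $(TT^t)_{xy}=n-\partial(x,y)$. For a magic matrix $u$, put
$$P_{jb}(x)=(uT)_{x,jb}=\sum_{y:\ y_j=b}u_{xy}.$$
These are projections, and $u_{xy}=\prod_jP_{j,y_j}(x)$. The average of $P_{jb}(x)$ over $x$ is $1/m$, because the columns of $u$ sum to $1$.

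Given matrices $s^1,\dots,s^n,w$ satisfying the wreath product relations, define
$$u_{xy}=\sum_{\sigma\in S_n}e_\sigma\prod_{i=1}^ns^i_{x_i,y_{\sigma(i)}}.\tag{8}$$
This matrix is magic. It satisfies (1), because $e_\sigma u_{xy}u_{x'y'}$ vanishes unless $x_i=x_i'\Leftrightarrow y_{\sigma(i)}=y'_{\sigma(i)}$ for all $i$. Moreover $P_{jb}(x)=\sum_is^i_{x_i,b}w_{ij}$, which says that $uT=Tv$. If $x,x'$ differ exactly in coordinate $i$, it follows that
$$w_{ij}=\frac12\sum_b\big(P_{jb}(x)-P_{jb}(x')\big)^2,\qquad s^i_{x_i,b}=\sum_jw_{ij}P_{jb}(x).$$
So $w$ and the $s^i$ are recovered polynomially from $u$.

It remains to show that every quantum automorphism $u$ has the form (8). We work in the C\*-algebra generated by its entries.

An *$i$-line* is a set of $m$ vertices that agree outside coordinate $i$. Every common neighbour of two distinct points of a line lies on that line.

**Step 1: lines go to lines.** Fix lines $L$ and $M$, and put $p_x=u_{xM}$ for $x\in L$. Take distinct $x,x',x''\in L$ and a point $y\in M$, and set
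$$e=u_{xy},\qquad q=u_{x',M\setminus\{y\}},\qquad r=u_{x'',M\setminus\{y\}}.$$
By (2), $eqr=er$ and $erq=eq$. Therefore $e(q-r)^2e=0$, so $eq=er$. Since $eu_{x'y}=eu_{x''y}=0$, this says that $u_{xy}p_{x'}=u_{xy}p_{x''}$. Summing over $y\in M$ and taking adjoints gives
$$p_xp_{x'}=p_xp_{x''},\qquad p_{x'}p_x=p_{x''}p_x.$$
Thus either index of $p_xp_{x'}$ can be changed, as long as the two remain distinct. Since $m\ge3$, the product
$$E_{LM}=p_xp_{x'}$$
is the same for all ordered pairs of distinct points of $L$. In particular $p_xp_{x'}=p_{x'}p_x$, so $E_{LM}$ is a projection below $p_x$. Applying (2) with $x''=x$, we find
$$E_{LM}=p_xp_{x'}p_x=\sum_{y\in M}u_{xy}\,p_{x'}\,u_{xy}.$$
Hence $E_{LM}$ commutes with every entry of row $x$ of $u$, for each $x\in L$.

**Step 2: directions are permuted classically.** Let $x\ne x'$ lie on an $i$-line $L$. As $M$ ranges over the $j$-lines, the projections $E_{LM}\le u_{xM}$ are mutually orthogonal. By (1), their sum is the projection
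$$\sum_{M\text{ a }j\text{-line}}E_{LM}=\sum_{y_j\ne y_j'}u_{xy}u_{x'y'}=1-\sum_bP_{jb}(x)P_{jb}(x').$$
Averaging this equation with its adjoint gives
$$\sum_{M\text{ a }j\text{-line}}E_{LM}=\frac12\sum_b\big(P_{jb}(x)-P_{jb}(x')\big)^2.\tag{9}$$

By Lemma 2, $P_{jb}(x)$ is a sum of functions of the individual coordinates of $x$. So the right side of (9) depends only on $i,j,x_i,x_i'$. The left side depends only on $L$ and $j$. Every $i$-line realizes every pair of distinct values $x_i,x_i'$, so (9) depends only on $i$ and $j$. Call this projection $w_{ij}$.

Every vertex lies on an $i$-line, so Step 1 shows that $w_{ij}$ is central. Also
$$\sum_jw_{ij}=\sum_{y\sim y'}u_{xy}u_{x'y'}=1.$$

**Step 3: factorization.** The central projections $e_\sigma=\prod_iw_{i\sigma(i)}$, indexed for now by all maps $\sigma:\{1,\dots,n\}\to\{1,\dots,n\}$, are orthogonal and sum to $1$. It suffices to work in each nonzero summand separately, so assume $w_{ij}=\delta_{\sigma(i),j}$.

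By (9), $P_{jb}(x)$ depends only on the coordinates $x_i$ with $\sigma(i)=j$. It cannot be constant, because its average $1/m$ is not a projection. Hence $\sigma$ is surjective, and so is a permutation. We may therefore write
$$P_{\sigma(i),b}(x)=s^i_{x_i,b}.$$

The entries of $s^i$ are projections and its rows sum to $1$. Its columns sum to $1$ because $P_{\sigma(i),b}$ has average $1/m$. For $i\ne k$, choose $x$ with $x_i=a$ and $x_k=a'$. Then $s^i_{ab}$ and $s^k_{a'b'}$ are both sums of entries of row $x$ of $u$, so they commute. Finally,
$$u_{xy}=\prod_jP_{j,y_j}(x)=\prod_is^i_{x_i,y_{\sigma(i)}}.$$
Adding the summands gives (8). This proves **(c)** and completes the proof of the theorem. ∎
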